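\documentclass[12pt]{amsart}
\usepackage[scale=.8]{geometry}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\zmin}{Z^{\mathrm{min}}}
\newcommand{\ind}{\mathbf{1}}

\title[Logistic CSBPs: a short proof of reflection at infinity]{Logistic continuous-state branching processes:\\ a short proof of duality and reflection at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foucart determined when a continuous-state branching process with quadratic competition explodes, and constructed a Feller extension for which $\infty$ is an entrance, a reflecting or an exit boundary. We give a short proof of this classification for every branching mechanism, including the duality formula and the convergence of the processes with truncated jumps. One explicit family of test functions gives both directions of the explosion criterion. The extension comes from a duality inequality, proved by a single application of It\^o's formula, which treats the three regimes together. The argument also shows that the reflected process is the only solution of its martingale problem that spends no time at $\infty$.
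\end{abstract}

\maketitle

\section{Introduction}

A continuous-state branching process (CSBP) describes the size of a population whose members reproduce independently. Its law is encoded by a L\'evy--Khintchine function $\Psi$, and $\lambda=-\Psi(0)$ is the rate, per unit of mass, of a jump to $\infty$. Lambert \cite{Lam} added the drift $-\frac c2Z_t^2\,\dd t$ to model competition. The resulting logistic CSBP has lost the branching property, and its behavior at $\infty$ depends on a balance between the large jumps and the drift.

Foucart \cite{F19} described this balance completely. An integral test decides whether the process explodes. If it does, the natural extension is reflected at $\infty$ when $2\lambda/c<1$ and stays there when $2\lambda/c\geq1$. If it does not, $\infty$ is an entrance boundary. In each case the extension $Z$ satisfies
\begin{equation}\label{star}
\E_z\big[e^{-xZ_t}\big]=\E_x\big[e^{-zU_t}\big],
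\end{equation}
where $U$ is the diffusion
\begin{equation}\label{sde}
\dd U_t=\sqrt{cU_t}\,\dd B_t-\Psi(U_t)\,\dd t,\qquad U_0=x,
\end{equation}
absorbed at its hitting time $\tau$ of $0$. The purpose of this article is to give a simpler proof of these results.

In \cite{F19}, the minimal process is built by time-changing an Ornstein--Uhlenbeck type process, and the explosion test is drawn from Shiga's recurrence criterion \cite{Shi}. Formula \eqref{star} is first obtained for non-explosive processes, from the duality theorem of Ethier and Kurtz and a moment estimate. An entrance law is then constructed. In the explosive case the jumps are truncated, the duals of the truncated processes are coupled by a comparison theorem, their limit is identified, and the semigroups are shown to converge uniformly. The later works known to us use or generalize this proof. The study of local times in \cite{F21} takes the classification as its starting point. Foucart and Vidmar \cite{FV} develop a general theory of Laplace duality, based on a refinement of the Ethier--Kurtz theorem. Foucart and Rebotier \cite{FR} extend the construction by truncation to drifts of L\'evy--Khintchine type, using duality, comparison principles and Lyapunov functions. Their boundary criteria are strict inequalities, which leave aside critical cases such as $2\lambda=c$.

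Our proof rests on two observations. The first is that the dual process need not be approximated. Let $X$ be a logistic CSBP with any mechanism $\widetilde\Psi\geq\Psi$, for instance a truncation of $\Psi$. Its Laplace transform is a supersolution of the backward equation of $U$. If $X$ starts from $z$ and spends no time at $\infty$, It\^o's formula therefore gives
\[
\E\big[e^{-xX_t}\big]\geq\E_x\big[e^{-zU_t}\big]\geq\PP_x(\tau\leq t),
\]
and the first inequality is an equality when $\widetilde\Psi=\Psi$. When $U$ can reach $0$, the inequality prevents limits of truncated processes from spending time at $\infty$. The equality then identifies these limits. It also yields the Markov and Feller properties and the uniqueness of the minimal process. The second observation is that the generator acts explicitly on the Laplace transform of a Green function of $U$. This gives both directions of the explosion test. We thus need no time-change, recurrence criterion, comparison theorem, moment estimate or separate construction of an entrance law.

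Several ingredients are borrowed. The dual diffusion, the duality of generators and the truncation come from \cite{F19}. Obtaining existence from the maximum principle and uniqueness from duality is a classical scheme \cite[Chapter 4]{EK}, applied to Laplace duality in \cite{FV}. Pasting solutions of a martingale problem is also classical \cite[Section 4.6]{EK}, and our use of It\^o's formula is the usual Feynman--Kac argument. For Lyapunov criteria for the explosion of nonlinear branching processes, see Li, Yang and Zhou \cite{LYZ} and Ma and Zhou \cite{MZ}. Mixtures of exponentials serve related purposes in \cite{Lam,FRW,FV,FR}.

Section \ref{prelim} sets up the martingale problem and Section \ref{results} states the results. The explosion test is proved in Section \ref{minimal} and the duality inequality in Section \ref{duality}. Section \ref{boundary} constructs the extension and classifies its boundary. The Appendix checks that our definition of the minimal process agrees with that of \cite{F19}. We do not revisit the applications of \eqref{star} to extinction and stationarity.

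\section{Preliminaries}\label{prelim}

We use Feller's names for boundaries. A boundary is \textit{accessible} if it is hit with positive probability from the interior. It is then an \textit{exit} if the process cannot leave it, and \textit{regular} otherwise. An inaccessible boundary that the process can leave is an \textit{entrance}. A process $X$ \textit{spends no time at $\infty$} if $\{t:X_t=\infty\}$ is almost surely Lebesgue-null. A regular boundary $\infty$ is \textit{instantaneous reflecting} if the process spends no time there and, when started there, enters $(0,\infty)$ at once.

\medskip
\noindent\textbf{Notation.} We write $\mathbb D$ for the Skorokhod space of c\`adl\`ag paths in the compact space $[0,\infty]$, and agree that $0\cdot\infty=\infty\cdot0=0$. Set $e_x(z)=e^{-xz}$. By the Stone--Weierstrass theorem, the constants and the functions $e_x$, $x>0$, span a dense subspace of $C([0,\infty])$. The letter $C$ denotes constants that may change from line to line.

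\medskip
Fix $c>0$ and a branching mechanism
\[
\Psi(x)=-\lambda+\frac{\sigma^2}{2}x^2+\gamma x+\int_0^\infty\big(e^{-xu}-1+xu\ind_{\{u\leq1\}}\big)\pi(\dd u),
\]
where $\lambda,\sigma\geq0$, $\gamma\in\mathbb R$ and $\int(1\wedge u^2)\pi(\dd u)<\infty$. The function $\Psi$ is convex and continuous on $[0,\infty)$ and smooth on $(0,\infty)$. Put
\[
\alpha=\frac{2\lambda}{c},\qquad w(x)=\exp\left(\frac2c\int_x^1\frac{\Psi(u)}{u}\,\dd u\right),\qquad \EE=\int_0^1\frac{w(x)}{x}\,\dd x .
\]
Replacing the endpoint $1$ by another $\theta>0$ does not affect the finiteness of $\EE$.

Let $\D$ be the algebra of functions $f\in C([0,\infty])$ that are $C^2$ on $[0,\infty)$ and satisfy
\[
\rho_f(z):=\sup_{z\leq y<\infty}\big(|f(y)-f(\infty)|+|f'(y)|+|f''(y)|\big)=o(z^{-2})\quad\text{as }z\to\infty .
\]
It contains the constants and the $e_x$. For $f\in\D$ and $z<\infty$, define
\begin{align*}
\LL f(z)={}&\frac{\sigma^2}{2}zf''(z)-\Big(\gamma z+\frac c2z^2\Big)f'(z)+\lambda z\big(f(\infty)-f(z)\big)\\
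&+z\int_0^\infty\big(f(z+u)-f(z)-uf'(z)\ind_{\{u\leq1\}}\big)\pi(\dd u).
\end{align*}
Taylor's formula gives
\begin{equation}\label{bound}
|\LL f(z)|\leq C(z+z^2)\rho_f(z),
\end{equation}
so $\LL f\in C([0,\infty])$ once we set $\LL f(\infty)=0$. Direct substitution gives
\begin{equation}\label{gen}
\LL e_x(z)=\Big(\Psi(x)z+\frac c2xz^2\Big)e^{-xz}=\A e_z(x),\qquad\text{where }\A h(x)=\frac c2xh''(x)-\Psi(x)h'(x).
\end{equation}

A \textit{$\Psi$-solution}, or simply a solution, is a c\`adl\`ag process $X$ in $[0,\infty]$ such that
\[
M^f_t(X)=f(X_t)-f(X_0)-\int_0^t\LL f(X_s)\,\dd s
\]
is a martingale for every $f\in\D$, in the natural filtration $(\mathcal F_t)$ of $X$. Solutions are not assumed to be Markov. Let $\zeta=\inf\{t\geq0:X_t=\infty\}$. A solution is \textit{minimal} if $X_t=\infty$ for all $t\geq\zeta$. We shall see that a minimal solution exists from every starting point (Lemma \ref{stop}) and is unique in law (Lemma \ref{ext}). We denote it by $\zmin$; it is the minimal logistic CSBP of \cite{F19} (Lemma \ref{same}). A process \textit{extends} $\zmin$ if, stopped when it first hits $\infty$, it has the law of $\zmin$.

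For integers $k\geq2$, let $\Psi_k$ be the mechanism with the same $\sigma$ and $\gamma$, no killing term, and L\'evy measure
\[
\pi_k=\pi|_{(0,k)}+\big(\pi([k,\infty))+\lambda\big)\delta_k .
\]
Write $\LL_k$ for the associated operator. Then
\[
(\LL_k-\LL)f(z)=\lambda z\big(f(z+k)-f(\infty)\big)+z\int_{[k,\infty)}\big(f(z+k)-f(z+u)\big)\pi(\dd u).
\]
This is nonnegative for $f=e_x$, and it is at most $Cz\rho_f(z+k)$ in absolute value. Hence
\begin{equation}\label{trunc}
\Psi_k\geq\Psi,\qquad\text{and}\qquad\|\LL_kf-\LL f\|_\infty\longrightarrow0\quad\text{for all }f\in\D .
\end{equation}

Apart from basic stochastic calculus and one-dimensional diffusion theory, the proof uses two general facts on martingale problems.
\begin{itemize}
\item[\textbf{(E)}] \cite[Theorem 4.5.4]{EK}. Let $A$ be a densely defined linear operator on $C_0([0,\infty))$ such that $Af(z)\leq0$ whenever $f(z)=\sup f\geq0$. Extend it by $A1=0$ and $Af(\infty)=0$. Then its martingale problem has a solution with paths in $\mathbb D$ for every initial law on $[0,\infty]$.
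\item[\textbf{(C)}] \cite[Theorems 3.9.1 and 3.9.4, Lemma 4.5.1]{EK}. Let $A_k$ and $A$ map a dense subalgebra of $C([0,\infty])$ into $C([0,\infty])$, with $\|A_kf-Af\|_\infty\to0$ for each $f$. If $X^k$ is a c\`adl\`ag solution of the martingale problem for $A_k$, then $(X^k)$ is tight in $\mathbb D$ and its limit points solve the martingale problem for $A$.
\end{itemize}
The operator $\LL$ satisfies the hypothesis of \textbf{(E)}: we have $\LL f(0)=0$, and each term of $\LL f(z)$ is nonpositive at a maximum $z>0$. So solutions exist from every starting point.

\section{Main results}\label{results}

The four theorems below are those of \cite[Section 3]{F19}. Throughout, $U$ is the solution of \eqref{sde} absorbed at $0$.

\begin{theorem}[Accessibility of $\infty$]\label{T1}
Let $z\in(0,\infty)$. The process $\zmin$ started from $z$ hits $\infty$ with positive probability if and only if $\EE<\infty$.
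\end{theorem}

\begin{theorem}[Entrance boundary]\label{T2}
If $\EE=\infty$, then $\zmin$ extends to a Feller process $Z$ on $[0,\infty]$ for which $\infty$ is an entrance. The boundary $0$ is an exit for \eqref{sde}, and \eqref{star} holds for all $t\geq0$, $z\in[0,\infty]$ and $x\in[0,\infty)$.
\end{theorem}

Since $\Psi_k(u)=O(u)$ as $u\to0$, the integral $\EE$ of $\Psi_k$ is infinite. Let $Z^{(k)}$ be the c\`adl\`ag process that Theorem \ref{T2} attaches to $\Psi_k$.

\begin{theorem}[Regular reflecting boundary]\label{T3}
Suppose that $\EE<\infty$ and $2\lambda/c<1$. From every starting point in $[0,\infty]$, the processes $Z^{(k)}$ converge weakly in $\mathbb D$ to a Feller process $Z$ that extends $\zmin$ and for which $\infty$ is regular and instantaneous reflecting. The boundary $0$ is regular for \eqref{sde}, and \eqref{star} holds for all $t\geq0$, $z\in[0,\infty]$ and $x\in[0,\infty)$.
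\end{theorem}

\begin{theorem}[Exit boundary]\label{T4}
Suppose that $2\lambda/c\geq1$. Then $\EE<\infty$. From every starting point in $[0,\infty]$, the processes $Z^{(k)}$ converge weakly in $\mathbb D$ to a Feller process $Z$ that extends $\zmin$ and for which $\infty$ is an exit. The boundary $0$ is an entrance for \eqref{sde}, and \eqref{star} holds for all $t\geq0$, $z\in[0,\infty]$ and $x\in(0,\infty)$.
\end{theorem}

The three extensions have a common characterization, which is not stated in \cite{F19} and which organizes our proof. Call a $\Psi$-solution \textit{admissible} if it spends no time at $\infty$ or if $\alpha\geq1$. Thus nothing is required when $\alpha\geq1$.

\begin{proposition}[Characterization]\label{P}
For every $z\in[0,\infty]$ there is an admissible solution started from $z$, and its law is unique. These laws form a Feller process $Z$ on $[0,\infty]$ that satisfies \eqref{star} for all $x>0$.
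\end{proposition}

\section{Minimal process and explosion}\label{minimal}

This section proves Theorem \ref{T1}. Given a solution $X$, let $T_n=\inf\{t\geq0:X_t>n\}$. These are stopping times for $(\mathcal F_{t+})$, in which the $M^f(X)$ remain martingales.

\begin{lemma}\label{stop}
For any solution $X$, we have $T_n\uparrow\zeta$ almost surely, and $(X_{t\wedge\zeta})_{t\geq0}$ is a minimal solution.
\end{lemma}

\begin{proof}
Let $T=\lim T_n\leq\zeta$. Since $\LL e_1$ is bounded, optional stopping gives $\E[e_1(X_{t\wedge T_n})]\to\E[e_1(X_{t\wedge T})]$. On the other hand $e_1(X_{t\wedge T_n})\to e_1(X_t)\ind_{\{T>t\}}$, because $X_{T_n}\geq n$ when $T_n<\infty$. Hence $\E[e_1(X_T);T\leq t]=0$ for all $t$, and $T=\zeta$ almost surely. The second claim follows from optional stopping and $\LL f(\infty)=0$.
\end{proof}

For $0<x\leq1$, set
\[
v(x)=w(x)\int_x^1\frac{\dd y}{w(y)},\qquad g(x)=\frac{2v(x)}{cx},\qquad J=\int_0^1g(x)\,\dd x=\frac2c\int_0^1\frac{\dd y}{w(y)}\int_0^y\frac{w(x)}{x}\,\dd x .
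\]
The operator $\A$ has scale density $1/w(x)$ and speed density $2w(x)/(cx)$. So $g$ has the form of a Green function on $(0,1)$ with pole at $0$, and $J$ is the integral in Feller's test for leaving $0$.

\begin{lemma}\label{J}
We have $J<\infty$ if and only if $\EE<\infty$. Both are finite when $\lambda>0$.
\end{lemma}

\begin{proof}
Clearly $\EE=\infty$ implies $J=\infty$. By convexity, $\Psi(u)\leq-\lambda+Cu$ on $[0,1]$, so
\begin{equation}\label{ratio}
w(x)/w(y)\leq C(x/y)^\alpha,\qquad0<x\leq y\leq1 .
\end{equation}
If $\lambda>0$, this gives $J<\infty$ and hence $\EE<\infty$. If $\lambda=0$, then $-2\Psi/c\leq1/2$ near $0$. In that case $1/w(y)\leq Cy^{-1/2}$ on $(0,1]$, and $J\leq C\EE$.
\end{proof}

\begin{lemma}[Explosion]\label{expl}
Let $X$ be a minimal solution started from $z<\infty$. If $\EE=\infty$, then $\zeta=\infty$ almost surely. If $\EE<\infty$, then for all $t>0$,
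\begin{equation}\label{tail}
\PP(\zeta>t)\leq\frac{H(z)}{t}+\frac{H(z)}{H(0)},\qquad\text{where }H(y)=\int_0^1e^{-xy}g(x)\,\dd x .
\end{equation}
\end{lemma}

\begin{proof}
For $\varepsilon\in(0,1)$, the function $H_\varepsilon=\int_\varepsilon^1e_x\,g(x)\,\dd x$ belongs to $\D$. Since $v'=-g\Psi-1$, formula \eqref{gen} gives
\[
g(x)\LL e_x(y)=ye^{-xy}\big(-v'(x)-1+yv(x)\big)=\frac{\partial}{\partial x}\Big[\big(1-yv(x)\big)e^{-xy}\Big].
\]
Integrating in $x$ and using $v(1)=0$, we find
\begin{equation}\label{LH}
\LL H_\varepsilon(y)=e^{-y}-e^{-\varepsilon y}+v(\varepsilon)\,ye^{-\varepsilon y}.
\end{equation}

Suppose that $\EE=\infty$, so that $J=\infty$. By \eqref{LH} we have $\LL H_\varepsilon\geq-1$, and therefore
\[
H_\varepsilon(z)-t\leq\E[H_\varepsilon(X_t)]\leq H_\varepsilon(0)\,\PP(\zeta>t).
\]
As $\varepsilon\to0$, we have $H_\varepsilon(0)\to\infty$, and the probability densities $g\ind_{(\varepsilon,1)}/H_\varepsilon(0)$ concentrate at $0$. Thus $H_\varepsilon(z)/H_\varepsilon(0)\to1$, and $\PP(\zeta>t)=1$.

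Suppose that $\EE<\infty$, so that $J<\infty$. Then $\int_0^1v(x)\,\dd x/x<\infty$, and $v(\varepsilon)\to0$ along some sequence $\varepsilon\to0$. Along this sequence, $H_\varepsilon\to H$ uniformly on $[0,\infty]$ and $\LL H_\varepsilon\to e_1-1$ uniformly on $[0,n]$. Stopping at $T_n$ gives
\[
\E[H(X_{t\wedge T_n})]+\E\int_0^{t\wedge T_n}\big(1-e^{-X_s}\big)\,\dd s=H(z).
\]
Both terms on the left are thus at most $H(z)$, for every $t$. Since $e^{-y}\leq H(y)/H(0)$, it follows that
\[
\E[t\wedge T_n]\leq H(z)+\int_0^t\frac{\E[H(X_{s\wedge T_n})]}{H(0)}\,\dd s\leq H(z)+t\,\frac{H(z)}{H(0)} .
\]
By Lemma \ref{stop}, the left side increases to $\E[t\wedge\zeta]\geq t\,\PP(\zeta>t)$.
\end{proof}

Letting $t\to\infty$ in \eqref{tail} gives $\PP(\zeta=\infty)\leq H(z)/H(0)<1$ for $z>0$. This proves Theorem \ref{T1}.

\section{Duality}\label{duality}

\subsection{Generalized Feller diffusions}

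The coefficients of \eqref{sde} are locally Lipschitz on $(0,\infty)$, so the equation has a unique solution until it leaves this interval. By convexity, $-\Psi(x)\leq C(1+x)$, so the solution does not reach $\infty$ in finite time. The exit times $\tau_n$ of $U$ from $(1/n,n)$ therefore increase to $\tau$.

We recall Feller's classification \cite[Chapter 15, Section 6]{KT}. If $0$ is accessible, it is regular when $J<\infty$ and an exit when $J=\infty$. If $0$ is inaccessible and $J<\infty$, it is an entrance.

\begin{lemma}[Boundary $0$]\label{U}
If $\alpha\geq1$, then $\PP_x(\tau=\infty)=1$ for all $x>0$. If $\alpha<1$, then
\begin{equation}\label{fast}
\lim_{x\downarrow0}\PP_x(\tau\leq t)=1\qquad\text{for all }t>0 .
\end{equation}
The boundary $0$ is an exit if $\EE=\infty$, regular if $\EE<\infty$ and $\alpha<1$, and an entrance if $\alpha\geq1$.
\end{lemma}

\begin{proof}
If $\alpha\geq1$, then $w(x)\leq Cx$ on $(0,1]$ by \eqref{ratio}. The scale function is then infinite at $0$, so $0$ is not hit.

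If $\alpha<1$, choose $p\in(0,1-\alpha)$ and let $h(x)=x^p$. Then
\[
\A h(x)=px^{p-1}\Big(\frac c2(p-1)-\Psi(x)\Big)\longrightarrow-\infty\qquad\text{as }x\downarrow0,
\]
so $\A h\leq-1$ on some interval $(0,b]$. Let $S$ be the exit time from $(0,b)$. For $x<b$, It\^o's formula, localized by the $\tau_n$, gives $\E_x[U_{t\wedge S}^p+t\wedge S]\leq x^p$. On $\{\tau>t\}$, either $t\wedge S=t$ or $U_{t\wedge S}=b$. Hence $\PP_x(\tau>t)\leq x^p/(t\wedge b^p)$, which proves \eqref{fast}.

The classification now follows from Lemma \ref{J}, which shows in particular that $\EE=\infty$ forces $\alpha=0$.
\end{proof}

\subsection{The duality inequality and uniqueness}

For $x>0$ and $z\in[0,\infty]$, set
\[
K_t(x,z)=\E_x\big[e^{-zU_t}\big]=\E_x\big[e^{-zU_t};\tau>t\big]+\PP_x(\tau\leq t).
\]
This function is continuous in $z\in[0,\infty]$ and right-continuous in $t$. The next lemma is the main step of the proof. In it, $\alpha$, $U$ and $K$ always refer to $\Psi$.

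\begin{lemma}[Duality inequality]\label{dual}
Let $\widetilde\Psi\geq\Psi$ be a branching mechanism and let $X$ be a $\widetilde\Psi$-solution. Suppose that $X$ spends no time at $\infty$ or that $\alpha\geq1$. Then
\begin{equation}\label{ineq}
\E\big[e^{-xX_t}\big]\geq\E\big[K_t(x,X_0)\big]\qquad\text{for all }x>0,\ t\geq0,
\end{equation}
with equality if $\widetilde\Psi=\Psi$.
\end{lemma}

\begin{proof}
Let $\phi(r,y)=\E[e^{-yX_r}]$ for $r\geq0$ and $y>0$. The martingale property for $e_y$ shows that $\phi$ is continuous in $r$. By density, so is $\E[f(X_r)]$ for every $f\in C([0,\infty])$. The function $z\mapsto z^je^{-yz}$, with value $0$ at $\infty$, depends continuously on $y>0$ in the uniform norm. Hence the derivatives $\partial_y^j\phi=\E[(-X_r)^je^{-yX_r}]$ are jointly continuous. By the martingale property again and \eqref{gen}, $\phi$ is of class $C^{1,2}$ and
\[
\partial_r\phi=\frac c2y\,\partial_y^2\phi-\widetilde\Psi(y)\,\partial_y\phi\ \geq\ \A\phi .
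\]
The inequality holds because $\partial_y\phi\leq0$. Applying It\^o's formula to $\phi(t-s,U_s)$, we get
\begin{equation}\label{ito}
\phi(t,x)\geq\E_x\big[\phi(t-t\wedge\tau_n,U_{t\wedge\tau_n})\big],
\end{equation}
with equality if $\widetilde\Psi=\Psi$.

Let $n\to\infty$. The integrand in \eqref{ito} lies in $[0,1]$, and on $\{\tau>t\}$ it eventually equals $\phi(0,U_t)$. This settles the case $\alpha\geq1$, where $\tau=\infty$.

Suppose now that $X$ spends no time at $\infty$. On $\{\tau\leq t\}$, we have $\tau_n\to\tau$ and $U_{\tau_n}\to0$. As $\phi$ is continuous in $r$ and nonincreasing in $y$,
\[
\liminf_{n\to\infty}\phi(t-\tau_n,U_{\tau_n})\geq\phi(t-\tau,0+).
\]
But $\phi(r,0+)=\PP(X_r<\infty)=1$ for all $r$ outside a Lebesgue-null set $N$. By Fubini's theorem, $\PP_x(t-\tau\in N)=0$ for almost every $t$. For such $t$, the right side of \eqref{ito} tends to
\[
\E_x[\phi(0,U_t);\tau>t]+\PP_x(\tau\leq t)=\E[K_t(x,X_0)].
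\]
Both sides of \eqref{ineq} are right-continuous in $t$, so the conclusion holds for every $t$.
\end{proof}

\begin{lemma}[Uniqueness]\label{uniq}
Every admissible solution satisfies
\begin{equation}\label{markov}
\E\big[e^{-xX_{s+t}}\,\big|\,\mathcal F_s\big]=K_t(x,X_s),\qquad x>0,\ s,t\geq0 .
\end{equation}
Its law is determined by the law of $X_0$.
\end{lemma}

\begin{proof}
Let $\Gamma\in\mathcal F_s$ have positive probability. Under $\PP(\,\cdot\mid\Gamma)$, the process $(X_{s+t})_{t\geq0}$ is an admissible solution. The equality in Lemma \ref{dual} therefore gives \eqref{markov}. Since Laplace transforms determine laws on $[0,\infty]$, \eqref{markov} determines the finite-dimensional distributions by induction.
\end{proof}

\section{Infinity as entrance, regular reflecting or exit boundary}\label{boundary}

The following lemma is used twice: first to construct $Z$, and then to prove the convergence of $Z^{(k)}$.

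\begin{lemma}[Convergence]\label{conv}
For $k\geq2$, let $X^k$ be a $\Psi_k$-solution that starts from $z_k$ and spends no time at $\infty$. If $z_k\to z$ in $[0,\infty]$, then $X^k$ converges weakly in $\mathbb D$ to an admissible $\Psi$-solution started from $z$.
\end{lemma}

\begin{proof}
By \eqref{trunc} and \textbf{(C)}, the sequence is tight, and any limit point $X$ is a $\Psi$-solution started from $z$. By Lemma \ref{uniq}, it is enough to show that $X$ is admissible, so we may assume that $\alpha<1$. Since $\Psi_k\geq\Psi$, Lemma \ref{dual} gives
\[
\E\big[e^{-xX^k_t}\big]\geq K_t(x,z_k)\geq\PP_x(\tau\leq t),\qquad x>0 .
\]
This bound passes to $X$ at every $t$ that is not one of its countably many fixed times of discontinuity. For such $t>0$, letting $x\downarrow0$ and using \eqref{fast} gives $\PP(X_t<\infty)=1$. By Fubini's theorem, $X$ spends no time at $\infty$.
\end{proof}

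\begin{proof}[Proof of Proposition \ref{P}]
A minimal $\Psi_k$-solution started from $z\wedge k$ exists by \textbf{(E)} and Lemma \ref{stop}. It never hits $\infty$, by Lemma \ref{expl}. Lemma \ref{conv} thus provides an admissible solution $Z$ started from $z$, and its law $\PP_z$ is unique by Lemma \ref{uniq}.

Set $P_tf(z)=\E_z[f(Z_t)]$. By \eqref{markov} with $s=0$, we have $P_te_x=K_t(x,\cdot)$, which is \eqref{star}. This function is continuous on $[0,\infty]$, so by density $P_t$ maps $C([0,\infty])$ into itself. By density again, \eqref{markov} extends to $\E_z[f(Z_{s+t})\mid\mathcal F_s]=P_tf(Z_s)$ for all continuous $f$. Hence $Z$ is a Markov process with semigroup $(P_t)$. Its paths are right-continuous, so $P_tf\to f$ pointwise as $t\downarrow0$, and $Z$ is Feller.
\end{proof}

\begin{lemma}[Extension]\label{ext}
Every minimal solution $X$ started from $z$ has the law, under $\PP_z$, of $Z$ stopped when it first hits $\infty$.
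\end{lemma}

\begin{proof}
Let $Z'$ be a copy of $Z$ started from $\infty$ and independent of $X$. With $\zeta$ the explosion time of $X$, put $Y_t=X_t$ for $t<\zeta$ and $Y_t=Z'_{t-\zeta}$ for $t\geq\zeta$. Since $\LL f(\infty)=0$,
\[
M^f_t(Y)=M^f_t(X)+M^f_{(t-\zeta)^+}(Z'),\qquad f\in\D .
\]
Let $s<t$ and let $G$ be a bounded measurable function of $(Y_r,r\leq s)$. Given $Z'$, the variable $G$ depends only on $(X_r,r\leq s)$. Given $X$, it depends only on $(Z'_r,r\leq(s-\zeta)^+)$. It is therefore orthogonal to the increment over $[s,t]$ of each term on the right, and $Y$ is a solution.

The solution $Y$ is admissible, because it is finite before $\zeta$ and $Z'$ is admissible. By uniqueness it has law $\PP_z$. Stopping $Y$ when it first hits $\infty$ gives back $X$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2}, \ref{T3} and \ref{T4}]
Let $Z$ be the Feller process of Proposition \ref{P}. It extends $\zmin$ by Lemma \ref{ext}. It satisfies \eqref{star} for $x>0$, and both sides equal $1$ for $x=0$. The statements on the boundary $0$ of \eqref{sde} are in Lemma \ref{U}. When $\alpha<1$, \eqref{star} and \eqref{fast} give
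\begin{equation}\label{finite}
\PP_z(Z_t<\infty)=\lim_{x\downarrow0}K_t(x,z)=1\qquad\text{for all }t>0,\ z\in[0,\infty].
\end{equation}
In that case $Z$, being right-continuous, enters $(0,\infty)$ at once when started from $\infty$. We can now read off the nature of this boundary.
\begin{itemize}
\item[-] If $\EE=\infty$, then $\alpha=0$ by Lemma \ref{J}, so $Z$ leaves $\infty$. This boundary is inaccessible by Theorem \ref{T1}, so it is an entrance.
\item[-] If $\EE<\infty$ and $\alpha<1$, then $\infty$ is accessible by Theorem \ref{T1}. By \eqref{finite}, it is regular and instantaneous reflecting.
\item[-] If $\alpha\geq1$, then $\EE<\infty$ by Lemma \ref{J}, so $\infty$ is accessible. The minimal solution is admissible and thus has the law of $Z$. Hence $\infty$ is an exit.
\end{itemize}
Finally, $Z^{(k)}$ is the process of Proposition \ref{P} for the mechanism $\Psi_k$. Since $\Psi_k$ has no killing term, $Z^{(k)}$ is a $\Psi_k$-solution that spends no time at $\infty$. Lemma \ref{conv} with $z_k=z$ shows that $Z^{(k)}$ converges weakly to $Z$ from every $z\in[0,\infty]$.
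\end{proof}

\begin{remark}
It is also proved in \cite{F19} that, in the reflecting case, the process started from $\infty$ returns there immediately. This follows from \eqref{tail}. For $0<s\leq t$, the Markov property at time $s$ gives
\[
\PP_\infty\big(Z_r<\infty\text{ for all }r\in(0,2t]\big)\leq\Big(\frac1t+\frac1{H(0)}\Big)\E_\infty[H(Z_s)].
\]
The right side tends to $0$ as $s\downarrow0$, since $H$ is continuous and $H(\infty)=0$.
\end{remark}

\section{Appendix}

In \cite{F19}, a \textit{minimal logistic CSBP} is a c\`adl\`ag Markov process in $[0,\infty]$, absorbed at $0$ and $\infty$, for which $M^f$ is a martingale whenever $f\in C^2_c((0,\infty))$. Such test functions do not distinguish $0$ from $\infty$. As in the construction of \cite[Section 4]{F19}, it is understood that the paths have no negative jumps, so that killing means a jump to $\infty$, and that they are absorbed at $0$ as soon as they approach it. The following lemma only matches the two definitions and is not used above.

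\begin{lemma}\label{same}
A process started from a point of $[0,\infty]$ is a minimal logistic CSBP if and only if it is a minimal solution.
\end{lemma}

\begin{proof}
Let $X$ be a minimal logistic CSBP started from $z\in(0,\infty)$; the cases $z=0$ and $z=\infty$ are trivial. Take $f\in C^2_c([0,\infty))$ and $\varepsilon\in(0,z)$. Choose $h\in C^2_c((0,\infty))$ equal to $f$ on $[\varepsilon,\infty)$. Then $\LL h=\LL f$ on $[\varepsilon,\infty]$, so $M^f(X)$, stopped when $X$ hits $\varepsilon$, is a martingale. Letting $\varepsilon\to0$, bounded convergence shows that $M^f(X)$ is a martingale.

Now let $f\in\D$, and assume without loss of generality that $f(\infty)=0$. Put $f_n=f\,\chi(\cdot-n)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $\rho_{f-f_n}(y)\leq C\rho_f(y\vee n)$. By \eqref{bound}, $f_n\to f$ and $\LL f_n\to\LL f$ uniformly. So $M^f(X)$ is a martingale, and $X$ is a minimal solution.

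Conversely, by Lemma \ref{ext} a minimal solution $X$ has the law of the Feller process $Z$ stopped at $\infty$. It is therefore strong Markov and quasi-left-continuous. Since $K_t(x,0)=1$, it is absorbed at $0$ as soon as it approaches it. To exclude negative jumps, take rational $a,s>0$ and $f(y)=((a-y)^+)^3$. Both $f$ and $\LL f$ vanish on $[a,\infty]$. Optional stopping at $S=\inf\{t\geq s:X_t<a\}$ shows that $X_S\geq a$ almost surely on $\{X_s\geq a,\ S<\infty\}$. A negative jump would contradict this for some pair $(a,s)$.
\end{proof}

\end{document}
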